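\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title[Hamilton cycles for nearest neighbor graphs]{Hamilton cycles for random nearest neighbor graphs at the threshold of $2$-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-nearest neighbor graph joins each of $n$ random points in a cube to the $k$ points closest to it.
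Balogh, Bollob\'as, Krivelevich, M\"uller and Walters proved that in the plane a large constant connectivity makes this graph Hamiltonian, and they conjectured that $2$-connectivity is enough.
We prove the conjecture in hitting time form, in every dimension $d\ge2$ and for every density bounded away from zero and infinity.
We also show that the number of obstructions to a Hamilton cycle is asymptotically Poisson.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Fix $d\ge2$ and a probability density $f$ on $[0,1]^d$ with $0<f_{\min}\le f\le f_{\max}<\infty$.
Let $\CX_n$ be a set of $n$ independent points with density $f$, and let $\CP_n$ be a Poisson point process with intensity $nf$.
For a finite set $V$, the \emph{$k$-nearest neighbor graph} $G_k(V)$ has vertex set $V$, and two points are adjacent if at least one of them is among the $k$ nearest neighbors of the other in the Euclidean distance.
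The graph increases with $k$, and we ask when it first contains a Hamilton cycle.
We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''.

The corresponding question is settled for the Gilbert graph, in which all pairs at distance at most $r$ are joined (see Penrose~\cite{Penrose}).
D\'iaz, Mitsche and P\'erez~\cite{DMP} found the sharp threshold.
Balogh, Bollob\'as, Krivelevich, M\"uller and Walters~\cite{BBKMW}, and M\"uller, P\'erez-Gim\'enez and Wormald~\cite{MPW}, then showed that whp a Hamilton cycle appears exactly when the graph becomes $2$-connected.
In that model the last obstruction is a single vertex of degree one.

The graph $G_k(V)$ has minimum degree at least $k$, so its obstructions are large clusters of points, and their shape is not known.
The following results concern $d=2$ and uniform $f$.
Xue and Kumar~\cite{XK} proved that the connectivity threshold has order $\log n$.
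Balister, Bollob\'as, Sarkar and Walters~\cite{BBSW1,BBSW2} proved that it is asymptotic to $c_*\log n$ for some $c_*\ge0.3043$, and Walters~\cite{Walters} proved that $c_*\le0.4125$.
For fixed $s$, the threshold for $s$-connectivity has the same constant~\cite{BBSW3}, and it exceeds the connectivity threshold by $O(\log\log n)$ by a theorem of Falgas-Ravry and Walters~\cite{FRW}.
For Hamilton cycles, it was proved in \cite{BBKMW} that there is a large constant $\kappa$ such that $G_k(\CP_n)$ is Hamiltonian whp whenever it is $\kappa$-connected whp.
That paper closes with the conjecture that $\kappa=2$ suffices.
The Hamiltonicity of nearest neighbor graphs also appears among the problems collected by Frieze~\cite{Frieze}.

We prove this conjecture, and we do so for all $k$ simultaneously.
Our strategy resembles Otsuka's analysis~\cite{Otsuka} of the vertices of extreme degree in the Gilbert graph.
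The decisive step there is a bound on the pair term of the Chen--Stein method.
The probability of two extreme sites close to each other is at most a small multiple of the probability of one, and the sum of the one-site probabilities is under control at the threshold.
Extreme sites are therefore isolated, and their number is nearly Poisson.
We carry out a similar comparison for sets that are attached to the rest of $G_k(V)$ through few vertices (Proposition~\ref{prop:pair}).
Once such sets are known to be isolated, a cycle needs only two disjoint edges to enter and leave each of them, and $2$-connectivity supplies these edges.
In contrast to \cite{Otsuka}, no formula for the one-site probability is available, so we make the comparison by modifying configurations.
Remark~\ref{rem:credit} lists the earlier ideas that go into this.

\subsection{Notation}
The graph $G_k(V)$ is unchanged by dilations. We put
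\[
 L:=\lfloor (n/\log n)^{1/d}\rfloor,\qquad \lambda:=n/L^d,\qquad \Gamma:=[0,L]^d,\qquad \nu(dx):=f(x/L)\,dx,
\]
and from now on we regard $\CX_n$ and $\CP_n$ as subsets of $\Gamma$.
Thus $\CP_n$ has intensity measure $\lambda\nu$, and $\log n\le\lambda=(1+o(1))\log n$.
The $L^d$ unit cubes that partition $\Gamma$ are called \emph{cells}.

Let $B(x;t)$ be the closed ball with center $x$ and radius $t$.
For any $x\in\Gamma$, let $\rho_V(x)$ be the least $t$ such that $B(x;t)$ contains at least $k+1$ points of $V$.
The function $\rho_V$ is $1$-Lipschitz, and distinct $x,y\in V$ are adjacent in $G_k(V)$ if and only if
\begin{equation}\label{eq:adj}
 |x-y|\le\max\{\rho_V(x),\rho_V(y)\}.
\end{equation}
We take \eqref{eq:adj} as the definition when there are ties. Distances and diameters are always Euclidean.

Connectivity means vertex connectivity.
A \emph{block} of a graph is a maximal connected subgraph that has no cut vertex of its own; we identify it with its vertex set.
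Two blocks share at most one vertex.
An \emph{end-block} is a vertex set $X$ that induces a $2$-connected graph and in which at most one vertex has a neighbor outside $X$.
Every end-block is a block, and a graph of minimum degree at least $2$ that is not $2$-connected has at least two end-blocks.
A graph is \emph{Hamilton-connected} if any two vertices are the ends of a Hamilton path.

We set $H(t):=1-t+t\log t$, with $H(0)=1$.
Constants, including those in $O(\cdot)$, may depend on $d$, $f_{\min}$, $f_{\max}$ and on previously chosen constants, but not on $n$ or $k$.
All statements are made for sufficiently large $n$.

\section{Main Results}

\subsection{Hamilton cycles}
The first theorem describes the longest cycle from the moment the graph is connected. It also allows an adversary to delete some vertices.

\begin{theorem}\label{thm:main}
Let $V$ be $\CX_n$ or $\CP_n$.
There are $\delta_0,\gamma>0$ such that the following holds with probability at least $1-n^{-\gamma}$.
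For every $k\ge1$ such that $G_k(V)$ is connected, and every $S_0\subset V$ with $|S_0|\le\delta_0\log n$, the graph $G:=G_k(V)-S_0$ has these properties.
\begin{enumerate}
\item The largest block of $G$ has a Hamilton cycle, and every other block has $O(\log n)$ vertices. In particular, if $G$ is $2$-connected, then it is Hamiltonian.
\item If $G$ is $3$-connected, then it is Hamilton-connected.
\end{enumerate}
\end{theorem}

\subsection{Poisson approximation}
By Theorem~\ref{thm:main}, the only obstructions to a Hamilton cycle are small end-blocks.
Let $W_{n,k}$ be the number of end-blocks of $G_k(\CP_n)$ other than the largest block, with ties broken by any fixed rule.

\begin{theorem}\label{thm:poisson}
There is $\gamma>0$ such that, for every $k$ with $\Prob[G_k(\CP_n)\text{ is connected}]\ge1/n$,
\[
 \dtv\big(W_{n,k},\Po(\E[W_{n,k}])\big)\le n^{-\gamma}.
\]
\end{theorem}

\subsection{Corollaries of main theorems}
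The last assertion of the next corollary, for $V=\CP_n$, $d=2$ and uniform $f$, is the conjecture of \cite{BBKMW}.

\begin{corollary}\label{cor:hitting}
Let $V$ be $\CX_n$ or $\CP_n$. Then whp
\begin{align*}
 \min\{k: G_k(V)\text{ is Hamiltonian}\}&=\min\{k: G_k(V)\text{ is $2$-connected}\},\\
 \min\{k: G_k(V)\text{ is Hamilton-connected}\}&=\min\{k: G_k(V)\text{ is $3$-connected}\}.
\end{align*}
In particular, if $k=k(n)$ is such that $G_k(V)$ is $2$-connected whp, then $G_k(V)$ is Hamiltonian whp.
\end{corollary}

\begin{corollary}\label{cor:fault}
Let $V$ be $\CX_n$ or $\CP_n$.
Then whp, for all $k\ge1$ and all integers $0\le s\le\delta_0\log n$, the graph $G_k(V)$ is Hamiltonian after the deletion of any set of at most $s$ vertices if and only if it is $(s+2)$-connected.
\end{corollary}

\begin{corollary}\label{cor:prob}
There is $\gamma>0$ such that, uniformly over $k$ as in Theorem~\ref{thm:poisson},
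\[
 \Prob[G_k(\CP_n)\text{ is Hamiltonian}]=\exp(-\E[W_{n,k}])+O(n^{-\gamma}).
\]
\end{corollary}

\begin{remark}\label{rem:credit}
The closest predecessor of Proposition~\ref{prop:pair} is a theorem of Falgas-Ravry~\cite{FR}, who credits Balister with a similar result.
It says that, for $d=2$ and uniform $f$, small \emph{components} are not close to each other near the connectivity threshold, and it is used in \cite{FR} to show that they are asymptotically Poisson.
The device of gaining probability by filling an empty region beside a small component comes from \cite{FR,FRW}.
Recording a configuration by its counts in small tiles, and inflating these counts slightly, comes from \cite{BBSW2}.
Proposition~\ref{prop:pair} treats sets that become components only after $\delta\log n$ vertices are deleted. It does so without changing $k$, in all dimensions and up to the boundary.
Building a cycle by touring a spanning tree of cliques is the method of \cite{DMP,BBKMW,MPW}, and the word ``sea'' is taken from \cite{BBKMW}.
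We prove everything that we use, apart from the standard facts in the appendix.
\end{remark}

\begin{remark}
The proofs neither use nor determine the location of the connectivity threshold.
They also do not address the directed nearest neighbor graph, about which \cite{BBKMW} asks a separate question.
\end{remark}

\section{Proofs for the pair estimate}

\subsection{Typical configurations}
Define the deterministic integer
\[
 k_0:=\min\{k\ge1:\Prob[G_k(\CP_n)\text{ is connected}]\ge1/n\}.
\]
We first show that only values of $k$ of order $\lambda$ matter.

\begin{lemma}\label{lem:lower}
There is $c_->0$ such that $k_0>c_-\lambda$.
\end{lemma}

\begin{proof}
Put $b:=(2d+3)^d$, $c_-:=f_{\min}/(4bf_{\max})$ and $k:=\lfloor c_-\lambda\rfloor$, and define $h$ by $\lambda f_{\min}h^d=k+1$.
Consider a cube in $\Gamma$ made of $b$ subcubes of side $h$.
The mean number of points of $\CP_n$ in each subcube lies between $k+1$ and $\lambda/(3b)$.
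Hence, with probability at least $3^{-b}e^{-\lambda/3}\ge n^{-1/2}$, the central subcube and each subcube of the outermost layer contain at least $k+1$ points, and all other subcubes are empty.

Suppose that this happens. Write $\rho:=\rho_{\CP_n}$, and let $x,y\in\CP_n$ be inside and outside the central subcube, respectively.
The segment from $x$ to $y$ contains a point $w$ of the outermost layer, and $|x-w|\ge dh>\sqrt d\,h$.
Since $\rho(x)\le\sqrt d\,h$ and $\rho(y)\le|y-w|+\sqrt d\,h$, the points $x$ and $y$ are not adjacent.
So the graph is disconnected.
As $h=O(1)$, the cube $\Gamma$ contains at least $cL^d$ disjoint cubes of this kind for some $c>0$.
The probability of connectivity is thus at most $\exp(-cL^dn^{-1/2})<1/n$.
\end{proof}

\begin{lemma}\label{lem:typical}
There are positive constants $C_0$, $c_+$, $r_-\le1\le r_+$ and positive integers $m\ge2\sqrt d/r_-$ and $J$ with the following property.
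Put $k_+:=\lceil c_+\lambda\rceil$.
Divide each cell into $m^d$ equal cubes, called \emph{boxes}, and call a box $Q$ \emph{sparse} if $|V\cap Q|<\lambda\nu(Q)/2$.
Then, with probability at least $1-n^{-5}$, the set $V=\CP_n$ satisfies the following.
\begin{enumerate}
\item[(T1)] Every cell contains at most $C_0\lambda$ points.
\item[(T2)] The graph $G_{k_+}(V)-S$ is connected for every $S\subset V$ with $|S|<\lambda$.
\item[(T3)] If $c_-\lambda\le k\le k_+$, then $r_-\le\rho_V(x)\le r_+$ for all $x\in\Gamma$.
\item[(T4)] No ball of radius $\lambda$ contains more than $J$ sparse boxes.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose the constants in turn. At each step, \eqref{eq:tails} and a union bound give a failure probability of $O(n^{-6})$.
Property (T1) holds for large $C_0$.

For (T2), divide $\Gamma$ into equal cubes with side between $a$ and $2a$.
If $a$ is large, each of them contains at least $\lambda$ points.
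By (T1), we can choose $c_+>c_-$ so that every ball of radius $4a\sqrt d$ contains at most $c_+\lambda$ points.
Two points in the same cube, or in cubes that share a face, are then adjacent in $G_{k_+}(V)$.
Every cube keeps a point after the deletion of $S$, and (T2) follows.

For the upper bound in (T3), use cubes of a larger constant side, each containing more than $k_+$ points, and let $r_+\ge1$ bound their diameter.
For the lower bound, note that \eqref{eq:tails} gives the following:
\begin{equation}\label{eq:small}
 \begin{gathered}
 \text{for every $\theta>0$ there is $v>0$ such that}\\
 \Prob[|\CP_n\cap D|\ge\theta\lambda]\le n^{-7}\quad\text{whenever }\mathrm{Leb}(D)\le v.
 \end{gathered}
\end{equation}
Take $\theta=c_-$ and $r_-$ small, and apply this to the $O(n)$ balls of radius $2r_-$ around the points of an $r_-$-net of $\Gamma$.

Finally, put $m:=\lceil2\sqrt d/r_-\rceil$.
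Boxes are sparse independently, each with probability at most $n^{-c_1}$, where $c_1:=f_{\min}m^{-d}/7$.
For fixed $J$, at most $n^{1+o(1)}$ sets of $J+1$ boxes fit in a ball of radius $\lambda$.
So (T4) holds if $c_1J\ge8$.
\end{proof}

Let $\CT$ denote the event that $V$ satisfies (T1)--(T4). Property (T2) shows that $k_0\le k_+$.

\subsection{Pairs of nearly detached sets}
An \emph{$(R,s)$-split} of $G_k(V)$ is a triple $(A_1,A_2,S)$ of disjoint subsets of $V$ such that
\begin{itemize}
\item $A_1$ and $A_2$ are nonempty, $\diam(A_1\cup A_2)\le R$, and $|S|\le s$;
\item for $i=1,2$, every neighbor of a vertex of $A_i$ belongs to $A_i\cup S$.
\end{itemize}
For a cell $z$, let $\Pi_z(R,s)$ be the event that $G_k(V)$ has an $(R,s)$-split for which $A_1\cup A_2$ meets $z$.

\begin{proposition}\label{prop:pair}
Let $V$ be $\CX_n$ or $\CP_n$.
For every $R>0$ there are $\delta,\gamma>0$ such that, for all $k_0\le k\le k_+$,
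\[
 \sum_z\Prob[\Pi_z(R,\delta\lambda)]\le n^{-\gamma}.
\]
\end{proposition}

The geometric input is that every split comes with an empty ball that is not needed to keep one of the two sets detached.

\begin{lemma}\label{lem:hole}
Put $\eta:=r_-^2/(50r_+)$.
Suppose that $r_-\le\rho_V\le r_+$ on $\Gamma$, that $L>R+2r_+$, and that $(A_1,A_2,S)$ is an $(R,s)$-split of $G_k(V)$.
After exchanging $A_1$ and $A_2$ if necessary, there is $x_0\in\Gamma$ within distance $r_+$ of $A_1$ with the following properties.
The set $D:=\{x\in\Gamma:|x-x_0|<\eta\}$ contains no point of $V\setminus S$, and
\begin{equation}\label{eq:sep}
 |y-b|>\max\{\rho_V(y),\rho_V(b)\}\qquad\text{for all }b\in A_2,\ y\in D\cup\big(V\setminus(A_2\cup S)\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho:=\rho_V$ and $A_0:=V\setminus(A_1\cup A_2\cup S)$.
For $y\in V\setminus(A_2\cup S)$, inequality \eqref{eq:sep} just says that $y$ and $b$ are not adjacent.

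Since $L>R+2r_+$, there is a unit vector $e$ parallel to the first axis such that $(A_1\cup A_2)+r_+e\subset\Gamma$.
Let $a$ maximize $\langle\cdot,e\rangle$ over $A_1\cup A_2$. We may assume that $a\in A_1$.
Let $h$ be the least number in $[r_-/2,r_+]$ for which $a+he$ is within distance $\eta$ of $A_0$, and let $h:=r_+$ if there is no such number.
Put $x_0:=a+he$.

Every point of $A_0$ is at distance more than $\rho(a)\ge r_-$ from $a$, and hence at distance more than $\eta$ from $a+(r_-/2)e$.
By continuity, $x_0$ is at distance at least $\eta$ from $A_0$.
By the choice of $a$, it is at distance at least $h>\eta$ from $A_1\cup A_2$.
So $D$ contains no point of $V\setminus S$.

Next we claim that
\begin{equation}\label{eq:rho0}
 \rho(x_0)\le h+2\eta.
\end{equation}
This is clear if $h=r_+$.
Otherwise some $w\in A_0$ satisfies $|w-x_0|\le\eta$.
Since $w$ is not adjacent to $a$, we have $\rho(w)<|w-a|\le h+\eta$, and \eqref{eq:rho0} follows from the Lipschitz property.

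Now let $b\in A_2$ and put $t:=\max\{h,\rho(b)\}$.
Both $h$ and $\rho(b)$ lie in $[r_-/2,r_+]$.
We have $\langle a-b,e\rangle\ge0$ and $|a-b|>\rho(b)$, so
\[
 |x_0-b|^2\ge|a-b|^2+h^2\ge t^2+r_-^2/4>(t+5\eta)^2.
\]
The last step uses $10\eta t+25\eta^2\le r_-^2/5+r_-^2/100$.
For $y\in D$ we obtain $|y-b|>t+4\eta$, whereas $\rho(b)\le t$ and $\rho(y)\le t+3\eta$ by \eqref{eq:rho0}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
\emph{Step 1: constants and profiles.}
For a cell $z$, let $U_z$ be the union of the cells at distance at most $R+3r_+$ from $z$.
Let $C_1$ be a constant that bounds the number of cells in $U_z$. Put
\[
 g:=2^{-d}f_{\min}\,\mathrm{Leb}(B(0;\eta/2))\le1,\qquad \varepsilon:=\frac{g}{4(4+2C_0C_1)}.
\]

Divide each cell into equal cubes of a small constant diameter $\sigma<\eta/2$, called \emph{tiles}.
Consider the shells $\{y:t-4\sigma\le|y-x|\le t\}$ with $x\in\Gamma$ and $t\le r_+$.
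Each of them is contained in one of $O(n)$ fixed shells of width $7\sigma$, whose volume tends to $0$ with $\sigma$.
By \eqref{eq:small}, we can therefore fix $\sigma$ so that $\CP_n$ satisfies the following with probability at least $1-n^{-5}$.
\begin{enumerate}
\item[(T5)] Each of these shells contains at most $\varepsilon c_-\lambda/4$ points.
\end{enumerate}
Call a finite set $V\subset\Gamma$ \emph{regular} if it satisfies (T1), (T3) and (T5).

Fix $z$. The \emph{profile} of $V$ is the vector $N=(|V\cap T|)_T$, indexed by the tiles $T\subset U_z$.
For any nonnegative vector $N$, put
\[
 I(N):=\sum_{T\subset U_z}\nu(T)\,H\Big(\frac{N_T}{\lambda\nu(T)}\Big).
\]
The number of tiles in $U_z$ is bounded.
Hence there are only $n^{o(1)}$ integer vectors with entries $O(\lambda)$, and \eqref{eq:stirling} gives, uniformly over them,
\begin{equation}\label{eq:profile}
 \Prob[\CP_n\text{ has profile }N]=n^{-I(N)+o(1)}.
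\end{equation}
Since $H$ is uniformly continuous on bounded intervals, we can fix $0<\delta\le\varepsilon c_-/4$ such that
\begin{equation}\label{eq:delta}
 I(N^0)\le I(N)+g/4\quad\text{if }0\le N^0_T\le N_T\le C_0\lambda\text{ and }N_T-N^0_T\le\delta\lambda\text{ for all }T.
\end{equation}
None of these choices depends on $z$ or $k$.

Call a profile \emph{bad} if it is the profile of some regular set for which $\Pi_z(R,\delta\lambda)$ holds.
Call it \emph{separating} if $G_k(V')$ is disconnected for every finite $V'\subset\Gamma$ that has this profile and satisfies $\rho_{V'}\le r_+$ on $\Gamma$.

\smallskip
\emph{Step 2: a bad profile yields a separating profile.}
Let $N$ be bad, as witnessed by a regular set $V$ and a split $(A_1,A_2,S)$.
Let $N^0$ be the profile of $V\setminus S$, and let $D$ be given by Lemma~\ref{lem:hole}.
Then $D\subset U_z$, and $N^0_T=0$ for all $T\subset D$. Define
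\[
 N'_T:=\begin{cases}\lfloor\lambda\nu(T)\rfloor&\text{if }T\subset D,\\ \lceil(1+\varepsilon)N^0_T\rceil&\text{otherwise.}\end{cases}
\]
We claim that $N'$ is separating. Let $V'$ have profile $N'$ and satisfy $\rho_{V'}\le r_+$.

We first show that
\begin{equation}\label{eq:shrink}
 \rho_{V'}(x)\le\rho_V(x)-3\sigma\qquad\text{for all }x\in\Gamma\text{ within distance }R+2r_+\text{ of }z.
\end{equation}
Recall that $k>c_-\lambda$.
By (T5) and the bound $|S|\le\varepsilon k/4$, the ball $B(x;\rho_V(x)-4\sigma)$ contains at least $(1-\varepsilon/2)(k+1)$ points of $V\setminus S$.
The tiles containing these points lie in $U_z\cap B(x;\rho_V(x)-3\sigma)$, and none of them is contained in $D$.
Together they contain at least $(1+\varepsilon)(1-\varepsilon/2)(k+1)\ge k+1$ points of $V'$. This proves \eqref{eq:shrink}.

Let $A'$ be the set of points of $V'$ that lie in tiles meeting $A_2$. It is nonempty.
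It is not all of $V'$, because a tile that meets $A_1$ contains a point of $V'$ and cannot meet $A_2$, as $\sigma<r_-$.
Suppose that $b'\in A'$ is adjacent in $G_k(V')$ to some $y'\in V'\setminus A'$.
Then $|b'-y'|\le r_+$, so \eqref{eq:shrink} applies to both points.
The tile of $b'$ contains some $b\in A_2$.
The tile $T$ of $y'$ has $N'_T>0$ and does not meet $A_2$, so it contains some $y\in D\cup(V\setminus(A_2\cup S))$.
By \eqref{eq:shrink}, the Lipschitz property and \eqref{eq:sep},
\[
 \max\{\rho_{V'}(y'),\rho_{V'}(b')\}\le\max\{\rho_V(y),\rho_V(b)\}-2\sigma<|y-b|-2\sigma\le|y'-b'|.
\]
This contradicts \eqref{eq:adj}, and the claim follows.

\smallskip
\emph{Step 3: the new profile is much more likely.}
Suppose in addition that $I(N)\le3$. Then $I(N^0)\le I(N)+g/4\le4$ by \eqref{eq:delta}.
For $t\ge0$ we have
\[
 H((1+\varepsilon)t)=(1+\varepsilon)H(t)-\varepsilon+t(1+\varepsilon)\log(1+\varepsilon)\le(1+\varepsilon)H(t)+2\varepsilon t.
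\]
Together with (T1), this gives
\[
 I((1+\varepsilon)N^0)\le I(N^0)+\varepsilon(4+2C_0C_1)\le I(N)+g/2.
\]
A tile $T\subset D$ contributes $\nu(T)$ to $I((1+\varepsilon)N^0)$ and $o(1)$ to $I(N')$.
These tiles cover $\Gamma\cap B(x_0;\eta/2)$, so their total $\nu$-measure is at least $g$.
Rounding changes the contribution of the other tiles by $o(1)$. Hence
\begin{equation}\label{eq:gain}
 I(N')\le I(N)-g/2+o(1).
\end{equation}

Let $E_z$ be the event that the profile of $\CP_n$ is separating.
By \eqref{eq:profile} and \eqref{eq:gain}, a bad profile $N$ has probability at most $n^{-g/2+o(1)}\Prob[E_z]$ if $I(N)\le3$, and at most $n^{-3+o(1)}$ otherwise.
Summing over the $n^{o(1)}$ bad profiles, we obtain
\begin{equation}\label{eq:compare}
 \Prob[\text{the profile of $\CP_n$ in $U_z$ is bad}]\le n^{-g/2+o(1)}\Prob[E_z]+n^{-3+o(1)}.
\end{equation}

\smallskip
\emph{Step 4: summation over the cells.}
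Partition the cells into $O(1)$ classes such that the sets $U_z$ are disjoint within each class.
The events $E_z$ in a class $Z$ are independent, and on $\CT$ each of them makes $G_k(\CP_n)$ disconnected.
Since $k\ge k_0$,
\[
 n^{-1}\le\Prob[G_k(\CP_n)\text{ is connected}]\le n^{-5}+\exp\Big(-\sum_{z\in Z}\Prob[E_z]\Big).
\]
It follows that $\sum_z\Prob[E_z]=O(\log n)$.
The sum of \eqref{eq:compare} over all $L^d\le n$ cells is therefore at most $n^{-g/2+o(1)}$.
By Lemma~\ref{lem:depo}, the same bound holds with $\CX_n$ in place of $\CP_n$, and each of the two processes is regular with probability $1-O(n^{-4})$.
If $\Pi_z(R,\delta\lambda)$ holds, then either the process is not regular or its profile in $U_z$ is bad.
The proposition follows with $\gamma=g/3$.
\end{proof}

\section{Proofs of main theorems}

\subsection{Hamilton cycles}\label{sec:ham}
The three lemmas of this subsection are deterministic.
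Let $V$ satisfy (T1)--(T4), let $c_-\lambda\le k\le k_+$, and let $G:=G_k(V)-S_0$, where
\[
 |S_0|\le\delta_1\lambda,\qquad\delta_1:=\min\{1/2,\ c_-/2,\ f_{\min}m^{-d}/4\}.
\]
No constant below depends on $V$, $k$ or $S_0$.
Every edge of $G$ has length at most $r_+$.
Two vertices in the same box, or in boxes that share a face, are adjacent.

Call a box \emph{heavy} if it contains at least $\lambda^{1/2}$ vertices of $G$, and \emph{light} otherwise.
By the choice of $\delta_1$, every light box is sparse.
Two distinct heavy boxes are \emph{linked} if $G$ contains a matching of at least $\lambda^{1/4}$ edges between them.
This defines the \emph{link graph} on the heavy boxes.
It has bounded degree, and heavy boxes that share a face are linked.

We give each vertex $v$ a heavy box as its \emph{home}.
If $v$ lies in a heavy box, that box is its home.
Otherwise we choose a box that contains at least $\lambda^{1/2}$ neighbors of $v$.
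Such a box exists because $v$ has at least $c_-\lambda/2$ neighbors, and they lie in $O(1)$ boxes.
A \emph{piece} is the set of all vertices whose homes belong to a given component of the link graph.
The pieces partition the vertex set of $G$, and each of them induces a connected graph.

\begin{lemma}\label{lem:sea}
There are constants $R_0$ and $D_0$, and a piece called the \emph{sea}, with the following properties.
\begin{enumerate}
\item Every point of $\Gamma$ is within distance $D_0$ of the sea.
\item If a vertex $v$ is not in the sea, then $B(v;D_0)$ contains a sparse box.
\item Every connected set of vertices disjoint from the sea has diameter at most $R_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{frame} is a cube in $\Gamma$ made of $(J+2)^d$ boxes.
In each coordinate direction it consists of $J+2$ slices, each one box thick. Call a slice \emph{clean} if all its boxes are heavy.
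By (T4), at most $J$ slices in each direction are not clean.
A clean slice is connected in the link graph, and nonparallel slices of a frame have a box in common.
As $d\ge2$, all clean slices of a frame lie in one component of the link graph.
Two frames that differ by a shift of one box have $J+1$ slices in common, and one of these is clean.
So all clean slices of all frames lie in one component. Let the sea be the corresponding piece.

The sea meets every frame, and it contains all vertices in any frame that has no light box.
A vertex is within distance $r_+$ of its home, and every box lies in a frame.
This gives (1) and (2) for a suitable $D_0$.

For (3), put $t:=2D_0+r_++1$ and $R_0:=Jt$.
Suppose that a path avoiding the sea joins vertices $u$ and $w$ with $|u-w|>R_0$.
For $0\le i\le J$, the path contains a vertex $v_i$ with $it\le|v_i-u|\le it+r_+$.
The $J+1$ balls $B(v_i;D_0)$ are disjoint and lie in $B(u;\lambda)$, and each contains a sparse box.
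This contradicts (T4).
\end{proof}

The pieces other than the sea are called \emph{islands}. Each has diameter at most $R_0$.

\begin{lemma}\label{lem:far}
Let $\delta>0$ be a constant.
If $|S_0|\le\delta\lambda/2$ and $G_k(V)$ has no $(2R_0+3r_+,\delta\lambda)$-split, then any two islands are at distance more than $3r_+$.
\end{lemma}

\begin{proof}
Suppose that distinct islands $P_1$ and $P_2$ are at distance at most $3r_+$.
Consider the $O(1)$ boxes within distance $r_+$ of $P_1\cup P_2$.
Let $S_1$ be the set of vertices in those of them that are light.
For every two of them that are heavy but not linked, choose a maximal matching between them, and let $S_2$ be the set of all matched vertices.
Then $|S_1|=O(\lambda^{1/2})$ and $|S_2|=O(\lambda^{1/4})$.

An edge of $G$ that leaves $P_i$ either has an end in a light box or joins two heavy boxes that are not linked.
In both cases it has an end in $S_1\cup S_2$.
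Put $S:=S_0\cup S_1\cup S_2$ and $A_i:=P_i\setminus S$.
Then all neighbors of $A_i$ in $G_k(V)$ lie in $A_i\cup S$.
The set $A_i$ is nonempty, because $P_i$ contains all vertices of some heavy box and only $O(\lambda^{1/4})$ of them are in $S$.
Since $|S|\le\delta\lambda$, the triple $(A_1,A_2,S)$ is a split of the excluded kind.
\end{proof}

The next lemma shows that a cycle can be routed freely inside any one piece.

\begin{lemma}\label{lem:route}
Let $P$ be a piece, and let $Z\subset P$ have at most one element.
Let $F$ be a set of disjoint pairs of vertices of $P\setminus Z$, such that no box contains more than four of the paired vertices.
Add the pairs in $F$ as edges to the graph induced by $G$ on $P\setminus Z$.
The resulting graph has a Hamilton cycle that uses every edge of $F$.
\end{lemma}

\begin{proof}
We begin with the following vertex-disjoint paths.
Each pair in $F$ is one path.
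For each light box $Q$ and each heavy box $Q'$ of $P$, take the unpaired vertices of $P\setminus Z$ that lie in $Q$ and have home $Q'$.
If there are any, they form a clique, and we arrange them in one path, possibly of a single vertex.

Extend each of these paths at both ends by a neighbor in the home of that end.
A heavy box is the home of only $O(1)$ ends, and every vertex has at least $\lambda^{1/2}-1$ neighbors in its home.
So the new vertices can be chosen distinct, unpaired and outside $Z$.
Call the extended paths \emph{connectors}.
Regard each connector as an edge, possibly a loop, between the two heavy boxes that contain its ends.
This gives a multigraph $M$ of bounded degree on the heavy boxes of $P$.

Let $\Theta$ be a spanning tree of the component of the link graph that defines $P$.
Pair up the boxes of odd degree in $M$, and let $\Theta'$ be the symmetric difference of the paths in $\Theta$ that join these pairs.
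Add to $M$ one copy of each edge of $\Theta'$ and two copies of each other edge of $\Theta$.
The resulting multigraph $M'$ is connected, and its degrees are even and bounded.
Represent each added edge by an edge of $G$ between the two linked boxes, and count this edge as a further connector.
These edges can be chosen one at a time so as to avoid $Z$ and all earlier connectors.
Indeed, only $O(1)$ vertices of each heavy box are ever used, and a matching of at least $\lambda^{1/4}$ edges is available.

If $M'$ has no edges, then $F$ is empty and $P$ is a clique, and we are done.
Otherwise, traverse the connectors along an Euler circuit of $M'$.
Whenever the circuit passes through a box, we must join the end of one connector to the beginning of the next.
These are distinct vertices of that box, so they are adjacent.
On one passage through each box we join them instead by a path through all vertices of the box that are neither on a connector nor in $Z$.
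The result is the required cycle.
\end{proof}

In particular, any two vertices of a piece are the ends of a path that spans it.
Also, the sea is spanned by a cycle, so it lies in a single block $X_0$ of $G$.
Any other block contains at most one vertex of the sea, and its remaining vertices form a connected set.
By Lemma~\ref{lem:sea}(3) and (T1),
\begin{equation}\label{eq:blocks}
 \text{every block other than $X_0$ has diameter at most $R_1:=R_0+r_+$ and has $O(\lambda)$ vertices.}
\end{equation}
By Lemma~\ref{lem:sea}(1), the block $X_0$ has diameter of order $L$ and at least a constant times $L^d$ vertices. So it is the largest block.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta$ from Proposition~\ref{prop:pair} with $R=2R_0+3r_+$, and put $\delta_0:=\min\{\delta_1,\delta/2\}$.
We combine the definition of $k_0$, Lemmas~\ref{lem:typical} and \ref{lem:depo}, and Proposition~\ref{prop:pair} for $O(\log n)$ values of $k$.
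For some $\gamma>0$, the following then hold with probability at least $1-n^{-\gamma}$:
the event $\CT$ occurs, $G_{k_0-1}(V)$ is disconnected, and $G_k(V)$ has no $(R,\delta\lambda)$-split for any $k_0\le k\le k_+$.

It suffices to treat $k_0\le k\le k_+$.
Indeed, $G_{k_+}(V)-S_0$ is $3$-connected by (T2).
The case $k=k_+$ thus shows that it is Hamiltonian and Hamilton-connected, and both properties persist for larger $k$.

Fix such a $k$ and a set $S_0$.
By Lemma~\ref{lem:far}, every edge that leaves an island ends in the sea, and no box contains neighbors of two different islands.

\smallskip
\emph{Proof of \textup{(1)}.}
For each island $P$ we choose at most one \emph{detour}, which is a path between two sea vertices $q_1,q_2$ whose interior lies in $P$.
\begin{itemize}
\item If two disjoint edges $p_1q_1$ and $p_2q_2$ leave $P$, with $p_1,p_2\in P$, the detour consists of these edges and a path from $p_1$ to $p_2$ that spans $P$.
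\item If there are no such edges, but some $w\in P$ has two neighbors $q_1,q_2$ in the sea, the detour is $q_1wq_2$. In this case every edge leaving $P$ contains $w$.
\item In the remaining case $P$ has at most one neighbor outside itself, and there is no detour.
\end{itemize}
Apply Lemma~\ref{lem:route} to the sea, with $F$ the set of all these pairs $q_1q_2$, and replace each pair by its detour.
We obtain a cycle of $G$ that contains the sea.
After this cycle is removed, each remaining component lies in one island and has at most one neighbor on the cycle.
Hence no $2$-connected subgraph has a vertex set strictly containing that of the cycle, which means that the cycle spans $X_0$.
Together with \eqref{eq:blocks}, this proves (1).

\smallskip
\emph{Proof of \textup{(2)}.}
Let $G$ be $3$-connected.
The edges leaving an island $P$ cannot be covered by two vertices.
By K\H{o}nig's theorem we can fix three disjoint such edges $p_iq_i$, $i=1,2,3$, with $p_i\in P$.
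The construction in (1), with one more pair $xy$ in $F$, gives the following statement.

\begin{itemize}
\item[$(*)$] Let $x\ne y$ be sea vertices, and let $Z$ consist of at most one further sea vertex. Take any family of islands, each of which has two fixed edges that avoid $\{x,y\}\cup Z$. Then there is a path from $x$ to $y$ that spans these islands and the sea minus $Z$.
\end{itemize}

We construct a Hamilton path between given vertices $u\ne v$.
In each case $(*)$ is applied to all islands that are not explicitly mentioned. Recall that a sea vertex is adjacent to at most one island.

Suppose that $u$ and $v$ are in the sea.
Then $(*)$ applies directly unless some island $P$ has, after relabeling, $q_1=u$ and $q_2=v$.
In that case go from $u$ to $p_1$, span $P$ ending at $p_3$, step to $q_3$, and finish by $(*)$ with $x=q_3$, $y=v$ and $Z=\{u\}$.

Suppose that $u$ is in an island $P$ and $v\notin P$.
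One fixed edge $pq$ of $P$ avoids $u$ and $v$. Span $P$ from $u$ to $p$, and put $x:=q$.
If $v$ is in the sea, put $y:=v$. Otherwise obtain $y$ from the island of $v$ in the same way.
Since $x$ is adjacent to no island but $P$, we can join $x$ to $y$ by $(*)$.

Finally, suppose that $u$ and $v$ are in the same island $P$.
If two fixed edges, say $p_1q_1$ and $p_2q_2$, avoid $u$ and $v$, apply Lemma~\ref{lem:route} to $P$ with $F=\{uv,p_1p_2\}$.
Delete $uv$, and replace $p_1p_2$ by these two edges and a path from $q_1$ to $q_2$ given by $(*)$.
Otherwise we may assume that $u=p_1$ and $v=p_2$.
Then step from $u$ to $q_1$, go to $q_3$ by $(*)$, step to $p_3$, and span $P\setminus\{u\}$ from $p_3$ to $v$ by Lemma~\ref{lem:route} with $Z=\{u\}$.
\end{proof}

\subsection{Poisson approximation}
We now use Proposition~\ref{prop:pair} to bound the pair term in Lemma~\ref{lem:stein}.

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
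For an end-block $X$, let $X^\circ$ be the set of its vertices that have no neighbor outside $X$. This set is nonempty.
If $X$ and $Y$ are distinct end-blocks, a common vertex has neighbors in $Y\setminus X$, so $X^\circ\cap Y=\emptyset$.
In particular $W_{n,k}\le|\CP_n|$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:offT}
 \E\big[|\CP_n|\,\mathbf 1_{\CT^c}\big]=O(n^{-3/2}).
\end{equation}
If $k>k_+$, then $W_{n,k}=0$ on $\CT$ by (T2), and the theorem follows from \eqref{eq:offT}.
So let $k_0\le k\le k_+$. We use Section~\ref{sec:ham} with $S_0=\emptyset$.

Let $\widetilde G$ be obtained from $G_k(\CP_n)$ by deleting all edges longer than $r_+$. The two graphs agree on $\CT$.
The \emph{anchor} of an end-block $X$ is the lexicographically first point of $X^\circ$.
Let $Y_z$ be the number of end-blocks of $\widetilde G$ with diameter at most $R_1$ and anchor in the cell $z$, and put
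\[
 \xi_z:=\mathbf 1\{Y_z\ge1\},\qquad W':=\sum_z\xi_z.
\]
By \eqref{eq:blocks}, we have $W_{n,k}=\sum_zY_z$ on $\CT$.
The variable $Y_z$ is determined by the points within distance $R_2:=R_1+2r_+$ of $z$.
We therefore get a dependency graph of bounded degree by declaring $z\sim z'$ for distinct cells at distance at most $2R_2$.

On $\CT$, the equality $\xi_z=1$ requires a vertex outside the sea within distance $R_1$ of $z$.
By Lemma~\ref{lem:sea}(2), it then requires a sparse box within bounded distance of $z$. Hence
\begin{equation}\label{eq:single}
 \max_z\E[\xi_z]=O(n^{-c_1}+n^{-5}),
\end{equation}
with $c_1$ as in the proof of Lemma~\ref{lem:typical}.

Put $R:=2R_1+2R_2+2\sqrt d$.
Suppose that $\CT$ occurs, and that either $Y_z\ge2$ or $\xi_z\xi_{z'}=1$ for some $z'\sim z$.
If $X$ and $Y$ are two of the end-blocks involved, with the anchor of $X$ in $z$, then
\[
 \big(X^\circ,\ Y^\circ,\ (X\setminus X^\circ)\cup(Y\setminus Y^\circ)\big)
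\]
is an $(R,2)$-split. Thus $\Pi_z(R,2)$ occurs.
Also $Y_z=O(\lambda)$ on $\CT$, by (T1), and $W'\le|\CP_n|$ always.
Proposition~\ref{prop:pair} and \eqref{eq:offT} now give, for some $\gamma'>0$,
\begin{equation}\label{eq:double}
 \sum_z\sum_{z'\sim z}\E[\xi_z\xi_{z'}]=O(n^{-\gamma'}),\qquad \E|W_{n,k}-W'|=O(n^{-\gamma'}).
\end{equation}
By Lemma~\ref{lem:stein},
\[
 \dtv\big(W',\Po(\E[W'])\big)\le3\sum_z\sum_{z'\sim z}\E[\xi_z\xi_{z'}]+O\big(\max_z\E[\xi_z]\big).
\]
The theorem follows from this bound, \eqref{eq:single}, \eqref{eq:double} and the inequality $\dtv(\Po(a),\Po(b))\le|a-b|$.
\end{proof}

\section{Proofs of corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:hitting}]
A Hamiltonian graph is $2$-connected, and a Hamilton-connected graph on at least four vertices is $3$-connected.
Theorem~\ref{thm:main} with $S_0=\emptyset$ shows that whp both converses hold for all $k$.
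\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fault}]
If $G_k(V)$ is $(s+2)$-connected and $|S_0|\le s$, then $G_k(V)-S_0$ is $2$-connected, so it is Hamiltonian on the event of Theorem~\ref{thm:main}.
Conversely, a Hamiltonian graph stays connected when one vertex is deleted.
So if $G_k(V)-S_0$ is Hamiltonian whenever $|S_0|\le s$, then no set of at most $s+1$ vertices disconnects $G_k(V)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prob}]
We have $k\ge k_0\ge2$, so $G_k(\CP_n)$ has minimum degree at least $2$ whenever $|\CP_n|\ge3$.
In that case it is $2$-connected if and only if $W_{n,k}=0$.
By Theorem~\ref{thm:main}, the probability of a Hamilton cycle is therefore $\Prob[W_{n,k}=0]+O(n^{-\gamma})$.
Now apply Theorem~\ref{thm:poisson}.
\end{proof}

\appendix

\section{Tail estimates and de-Poissonization}
The Chernoff bounds for the Poisson distribution \cite[Lemma~1.2]{Penrose} imply that, for $t\ge\mu>0$,
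\begin{equation}\label{eq:tails}
 \Prob[\Po(\mu)\ge t]\le(e\mu/t)^t,\qquad \Prob[\Po(\mu)\le\mu/2]\le e^{-\mu/7}.
\end{equation}
Stirling's formula gives, uniformly over $\mu>0$ and integers $j\ge0$,
\begin{equation}\label{eq:stirling}
 \log\Prob[\Po(\mu)=j]=-\mu H(j/\mu)+O(\log(j+2)).
\end{equation}

\begin{lemma}\label{lem:depo}
There is an absolute constant $C$ such that $\Prob[\CX_n\in E]\le C\sqrt n\,\Prob[\CP_n\in E]$ for every measurable set $E$ of configurations.
If $E$ depends only on the points in a set $U$ with $\lambda\nu(U)\le n/2$, then $\Prob[\CX_n\in E]\le C\,\Prob[\CP_n\in E]$.
\end{lemma}

\begin{proof}
The law of $\CX_n$ is that of $\CP_n$ conditioned on $|\CP_n|=n$, an event whose probability has order $n^{-1/2}$.
This gives the first bound.
For the second, note that $|\CP_n\setminus U|$ is independent of $\CP_n\cap U$ and is Poisson with mean at least $n/2$.
It takes any given value with probability $O(n^{-1/2})$, so $\Prob[\CP_n\in E,\,|\CP_n|=n]=O(n^{-1/2})\,\Prob[\CP_n\in E]$.
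\end{proof}

\section{Poisson approximation with a dependency graph}
A graph $(\mathcal J,\sim)$ is a \emph{dependency graph} for $(\xi_i)_{i\in\mathcal J}$ if the subfamilies indexed by two disjoint sets with no edge between them are always independent.
The following form of the Chen--Stein bound goes back to Arratia, Goldstein and Gordon~\cite{AGG}.

\begin{lemma}[{\cite[Theorem~2.1]{Penrose}}]\label{lem:stein}
Let $(\xi_i)_{i\in\mathcal J}$ be finitely many Bernoulli variables with dependency graph $(\mathcal J,\sim)$, and let $W:=\sum_i\xi_i$. Then
\[
 \dtv\big(W,\Po(\E[W])\big)\le\min\Big\{3,\frac1{\E[W]}\Big\}\bigg(\sum_i\sum_{j\sim i}\E[\xi_i\xi_j]+\sum_i\ \sum_{j\sim i\text{ or }j=i}\E[\xi_i]\,\E[\xi_j]\bigg).
\]
\end{lemma}

\end{document}
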